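# Flats and hyperbolicity in automorphism orbit graphs of free groups of every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khan proved that the Whitehead orbit graphs of conjugacy classes in $F_2$ are uniformly hyperbolic, even after vertex deletion. We show that, for every $n\ge2$, every infinite orbit graph of $F_n$ contains an undistorted grid $\mathbb Z^{2n-3}$, and that no subgraph contains a coarse copy of $\mathbb Z^{2n-2}$. Thus for $n\ge 3$ no nontrivial orbit is hyperbolic. We also determine the thin-triangle constant of each individual orbit, and its supremum under vertex deletion.

## 1. Introduction

Fix a basis of $F_n$, $n\ge2$, and let $G=\operatorname{Out}(F_n)$. Let $S\subset G$ be the image of the set of Whitehead automorphisms, including the signed permutations of the basis. For a finite tuple $\mathbf w$ of oriented conjugacy classes, the *orbit graph* $\Omega_{\mathbf w}$ has vertex set $G\mathbf w$. Two distinct vertices are joined by a unit edge when an element of $S$ takes one to the other.

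A class is *exceptional* if it is trivial, or if $n=2$ and it is a power of the commutator of the basis. The orbit graph of an exceptional class is a point or an edge.

Let $\delta(\Gamma)\in[0,\infty]$ be the optimal thin-triangle constant of a connected metric graph $\Gamma$, with corners allowed inside edges. Let $\delta_{\rm her}(\Gamma)$ be the supremum of $\delta$ over its connected induced subgraphs, each with its own path metric.

### Previous results

For a single class $w$ in $F_2$, Khan [Kh, Theorem 1.1] proved that collapsing signed permutations turns $\Omega_w$ into a tree of edges and triangles, and that
$$\delta(\Omega_w)\le2,\qquad \delta_{\rm her}(\Omega_w)\le 5/2. \tag{1}$$
He proved that both bounds are attained in the primitive orbit.

In higher rank, $G$ contains an undistorted $\mathbb Z^{2n-3}$ [Al, Wi] and acts with finite stabilizers on a contractible complex of dimension $2n-3$ [CV]. This determines the maximal dimension of a quasi-flat in $\Omega_w$ when $w$ has trivial stabilizer, as a generic class does [KSS], because $\Omega_w$ is then the Cayley graph. For a general stabilizer neither bound is automatic: a quotient can collapse flats, and it can also create them. I know of no earlier determination for general orbits.

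### New results

A map is *$K$-regular* if it is $K$-Lipschitz and every point has at most $K$ preimages. Write $\operatorname{hd}$ for homological dimension over $\mathbb Q$.

**Theorem A.** *Let $n\ge2$.*

1. *If $\mathbf w$ has a non-exceptional entry, then $\Omega_{\mathbf w}$ contains the standard grid $\mathbb Z^{2n-3}$ as a quasi-isometrically embedded subgraph. The multiplicative constant depends only on $n$.*
2. *Let $\Lambda$ be a finitely generated group with a word metric and with $2n-3<\operatorname{hd}\Lambda<\infty$, for example $\mathbb Z^{2n-2}$. For every $K$ there is $R=R(n,\Lambda,K)$ such that the ball of radius $R$ in $\Lambda$ admits no $K$-regular map to any orbit graph of $F_n$.*

Consequently, for every infinite orbit graph $\Omega_{\mathbf w}$, the following are equivalent:

- $k\le2n-3$;
- the grid $\mathbb Z^k$ is a subgraph of $\Omega_{\mathbf w}$;
- $\mathbb Z^k$ embeds quasi-isometrically in $\Omega_{\mathbf w}$;
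- $\mathbb Z^k$ embeds coarsely in some connected subgraph of $\Omega_{\mathbf w}$, with its own path metric.

Indeed, each of the last three conditions gives a regular map $\mathbb Z^k\to\Omega_{\mathbf w}$.

**Theorem B.** *Let $w$ be a conjugacy class in $F_n$, and let $\iota$ invert every basis letter. Then:*

| Case | $\delta(\Omega_w)$ | $\delta_{\rm her}(\Omega_w)$ |
|---|---|---|
| $w$ exceptional | $0$ | $0$ |
| $n=2$, $w$ non-exceptional, $\iota w=w$ | $2$ | $2$ |
| $n=2$, $w$ non-exceptional, $\iota w\ne w$ | $2$ | $5/2$ |
| $n\ge3$, $w\ne1$ | $\infty$ | $\infty$ |

The second row, which includes $a^2b^2a^{-2}b^{-2}$, strictly improves (1). The first row is immediate, and the last follows from Theorem A(1).

Sections 2 and 3 prove the two parts of Theorem A. Section 4 proves the middle rows of Theorem B.

## 2. A flat in every infinite orbit

We write $|\cdot|$ for word length, in $F_n$ or in $(G,S)$, and $\|\cdot\|$ for cyclic length. Equations such as $gu=u'$ with $g\in G$ are equations between conjugacy classes.

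Write the basis as $a,x_1,\dots,x_{n-1}$ and put $Y=\{x_1^{\pm1},\dots,x_{n-1}^{\pm1}\}$. For $t\in\mathbb Z^Y$ define
$$\phi_t(a)=a,\qquad \phi_t(y)=a^{t(y)}\,y\,a^{-t(y^{-1})}\quad(y\in Y).$$
Then $\phi_s\phi_t=\phi_{s+t}$. Put $\operatorname{osc}t=\max t-\min t$.

A class that is not a power of $a$ has a cyclically reduced form $u=y_1a^{e_1}\cdots y_ma^{e_m}$, with $m\ge1$, $y_j\in Y$ and $e_j\in\mathbb Z$. With indices modulo $m$,
$$\phi_tu=\prod_{j=1}^m y_j\,a^{\,e_j+t(y_{j+1})-t(y_j^{-1})}. \tag{2}$$
This word is cyclically reduced, because the $j$th exponent is unchanged when $y_{j+1}=y_j^{-1}$.

We use bounded cancellation [Co]. For each automorphism $h$ there is an integer $B\ge1$ such that, in the Cayley tree, $h$ maps the vertices of any segment $[x,y]$ into the $B$-neighbourhood of $[hx,hy]$. Hence $h$ maps the vertices of the axis of any $c\neq1$ into the $B$-neighbourhood of the axis of $hc$. Also, if a cyclically reduced word $u$ is a concatenation $p_1\cdots p_N$, then
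$$\Bigl|\,\|hu\|-\sum_i|h(p_i)|\,\Bigr|\le 2BN. \tag{3}$$

### 2.1. Long powers

The idea of bounding distances by tracking long powers is due to Alibegović [Al]. For nontrivial classes $c,u$, let $\tau(c,u)\in[0,\infty]$ be the supremum of the integers $j\ge0$ such that the periodic word $u^\infty$ contains $\bar c^{\,j}$, for some cyclically reduced representative $\bar c$ of $c^{\pm1}$.

**Lemma 1.** *There is $C=C(n)\ge1$ with the following properties, for all $g\in G$.*

(a) $\tau(gc,gu)\ge\tau(c,u)-C|g|$.

(b) $\operatorname{osc}t\le C|\phi_t|$ *for all $t$.*

(c) *Suppose $u$ and $gu$ each contain exactly $m\ge1$ letters from $Y$, and $ga\ne a^{\pm1}$. Then $\tau(a,u)\le C|g|+m+1$.*

*Proof.* (a) Let $B$ be a common cancellation constant for the Whitehead automorphisms, and put $C=2B$. It suffices to treat one such automorphism $\sigma$. If $\tau(c,u)\ge j>2B$, choose representatives of $c,u$ and a vertex $x$ such that $x$ and $c^jx$ lie on both axes. The images of these two vertices are at distance at least $j\|\sigma c\|$, and each is within $B$ of both image axes. The image axes therefore share a segment of length at least
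$$j\|\sigma c\|-2B\ge(j-2B)\|\sigma c\|.$$
Thus $\tau(\sigma c,\sigma u)\ge j-2B$.

(b) For distinct $y,z\in Y$ we have $\tau(a,y^{-1}z)=0$, whereas (2) gives $\tau(a,\phi_t(y^{-1}z))\ge|t(z)-t(y)|$. Apply (a) to $\phi_t^{-1}$.

(c) Since $\tau(a,u)$ is finite, so is $\tau(ga,gu)$, by (a) applied to $g^{-1}$. By (a) again, it suffices to show $\tau(ga,gu)\le m+1$.

Otherwise $(gu)^\infty$ contains $\bar c^{\,m+2}$, where $\bar c$ represents $(ga)^{\pm1}$. The word $\bar c$ is primitive and is not $a^{\pm1}$, so it contains a letter of $Y$. Thus $\bar c^{\,m+1}$ contains more than $m$ such letters, and its length exceeds $\|gu\|$. So $\bar c^{\,m+2}$ has periods $|\bar c|$ and $\|gu\|$ and is longer than their sum. By the Fine–Wilf periodicity theorem, $\bar c$ and a cyclic permutation of $gu$ are powers of a common word. This makes $\tau(ga,gu)$ infinite, a contradiction. ∎

The next lemma is an elementary form of the accumulation of orbits on primitive currents [KL].

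**Lemma 2.** *Let $w$ be non-exceptional and $v$ primitive. There are classes $u_k\in Gw$ and an integer $\mu\ge1$ such that, for every $h\in G$:*

(i) $\|hu_k\|/(\mu k)\to\|hv\|$;

(ii) *if $hv\ne v^{\pm1}$, then $hu_k\ne u_k$ for all large $k$.*

*Proof.* Translating the sequence reduces the lemma to $v=a$.

After permuting the basis, we may assume that $w=\prod y_ja^{e_j}$ with $y_{j+1}\ne y_j^{-1}$ for some $j$. Suppose this is impossible. Then deleting any one basis letter and its inverse from $w$ leaves a cyclic sequence $yy^{-1}\cdots yy^{-1}$, possibly empty. If $n\ge3$, two different basis letters cannot both occur in $w$, since we could delete a third. So $w$ is a power of one letter, and deleting another shows $w=1$. If $n=2$, the occurrences of each basis letter alternate in sign. As $w$ is cyclically reduced, the two letters also alternate, and $w$ is a power of their commutator. In both cases $w$ is exceptional.

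We can therefore choose $t$ with $\mu=\sum_j|t(y_{j+1})-t(y_j^{-1})|>0$. Put $u_k=\phi_{kt}w$. For a fixed automorphism $h$ we have $|h(a^e)|=|e|\,\|ha\|+O(1)$, so (2) and (3) give (i). The number of letters from $Y$ in $u_k$ is constant and $\tau(a,u_k)\to\infty$, so Lemma 1(c) gives (ii). ∎

### 2.2. Choosing a base point

We recall two facts of Whitehead theory [LS, Section I.4]. Let $P$ be a subset of the $2n$ letters, with indicator function $\chi$, and suppose $z\in P$ and $z^{-1}\notin P$. The Whitehead automorphism $\sigma_{P,z}$ fixes $z$ and sends each letter $y\ne z^{\pm1}$ to $z^{-\chi(y^{-1})}yz^{\chi(y)}$. Call it *proper* if $2\le|P|\le2n-2$. Otherwise it is inner.

The Whitehead graph of a cyclic word $u$ has an edge $\{x,y^{-1}\}$ for each occurrence of a two-letter subword $xy$. Let $\operatorname{cap}(P)$ be the number of edges leaving $P$. The first fact is
$$\|\sigma_{P,z}u\|-\|u\|=\operatorname{cap}(P)-\deg z. \tag{4}$$
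The right side is unchanged when $(P,z)$ is replaced by $(P^c,z^{-1})$.

The second fact is peak reduction. If no Whitehead automorphism decreases the total length of a tuple of classes, then every automorphism preserving that total length is a product of Whitehead automorphisms along which the total length stays constant. Signed permutations normalize the set of proper Whitehead automorphisms, so we obtain the strict minimality criterion used in [KSS]:

$(*)$ *If every proper Whitehead automorphism strictly increases the total length of a tuple, then every element of $G$ preserving that total length is a signed permutation.*

**Lemma 3.** *Every non-exceptional orbit contains a class $u$ with the following property. If $hu=u$ and $ha=a^{\pm1}$, then $h=1$ when $n\ge3$, and $h=\pm I\in\operatorname{GL}_2(\mathbb Z)$ when $n=2$.*

*Proof.* It suffices to obtain this property with any primitive class in place of $a$, and then apply an automorphism.

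Let $n=2$. By [Kh, Proposition 3.3], the stabilizer of a non-exceptional class is finite or conjugate into the upper triangular subgroup. In either case some primitive vector is not an eigenvector of any nonscalar element of the stabilizer. (For the triangular subgroup, take $(1,3)^T$.) A primitive class with this abelianization works.

Let $n\ge3$. Choose a cyclic word $r$ over $Y$ in which every reduced two-letter word occurs exactly once. It is given by an Euler circuit in the connected balanced digraph on $Y$ with arcs $y\to z$ for $z\ne y^{-1}$. The Whitehead graph of $r$ is the doubled complete graph on $Y$, with $a^{\pm1}$ isolated. Also put
$$v=a\,x_1\prod_{i=2}^{n}a^i x_{i-1}.$$
This is primitive, because $x_{n-1}$ occurs exactly once.

No nontrivial signed permutation sends $v$ to $v^{\pm1}$. Indeed, counting letters shows that it would preserve $\{a^{\pm1}\}$. The cyclic sequence $(1,\dots,n)$ of lengths of the $a$-blocks has no reflection symmetry and no nontrivial rotation symmetry. So the permutation would fix every letter.

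Let $\sigma=\sigma_{P,z}$ be proper. We claim that $\|\sigma r\|\ge\|r\|$, and that equality forces $\|\sigma v\|>\|v\|$.

Put $j=|P\cap Y|$, so that $1\le j\le2n-3$. In the Whitehead graph of $r$ we have $\operatorname{cap}(P)=2j(2n-2-j)$, while $\deg z$ is $2(2n-3)$ for $z\in Y$ and $0$ otherwise. By (4), $\|\sigma r\|\ge\|r\|$, with equality only if $z\in Y$ and $j\in\{1,2n-3\}$.

In the equality case we may pass to the complement and assume $P=\{z\}\cup P'$, with $\varnothing\ne P'\subseteq\{a^{\pm1}\}$. In the Whitehead graph of $v$ we have $\deg z\le2$, while $\operatorname{cap}(P')$ is $n(n+1)/2$ or $2n$, hence at least $6$. So $\operatorname{cap}(P)\ge4>\deg z$, which proves the claim.

It follows that for some integer $L\ge1$,
$$L\|\sigma r\|+\|\sigma v\|>L\|r\|+\|v\|\quad\text{for every proper }\sigma.$$
Take $u_k$ and $\mu$ from Lemma 2 for this $v$. The word $c_k=ar^k$ is primitive, and (3) gives $\|hc_k\|/k\to\|hr\|$. Hence, for every $h$,
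$$\frac{\|h(c_k^{L\mu})\|+\|hu_k\|}{\mu k}\longrightarrow L\|hr\|+\|hv\|.$$
For large $k$, the pair $(c_k^{L\mu},u_k)$ therefore satisfies the hypothesis of $(*)$. Any $h$ with $hc_k=c_k^{\pm1}$ and $hu_k=u_k$ is then a signed permutation. For large $k$, Lemma 2(ii) excludes all of the finitely many nontrivial ones. ∎

### 2.3. Proof of Theorem A(1)

First consider a single non-exceptional class, and take $u$ from Lemma 3. If $\phi_tu=u$, then $\phi_{2t}=1$ in $G$, so $t$ is constant by Lemma 1(b). In particular $u$ is not a power of $a$. Write $u=\prod_{j=1}^m y_ja^{e_j}$.

The graph on $Y$ with edges $\{y_j^{-1},y_{j+1}\}$ is connected. Otherwise the indicator function $t$ of a component would be nonconstant and would satisfy $\phi_tu=u$, by (2). Since this graph has diameter at most $2n-3$, (2) gives
$$\tau(a,\phi_su)\ge\frac{\operatorname{osc}s}{2n-3}-\|u\|\qquad(s\in\mathbb Z^Y). \tag{5}$$

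Suppose $g\phi_su=\phi_tu$. By symmetry, assume $\operatorname{osc}s\ge\frac12\operatorname{osc}(s-t)$.

- If $ga\ne a^{\pm1}$, Lemma 1(c) bounds the left side of (5) by $C|g|+\|u\|+1$.
- If $ga=a^{\pm1}$, Lemma 3 applies to $\phi_{-t}g\phi_s$. Thus $g=\phi_{t-s}$, up to the central element $-I\in S$ when $n=2$. Lemma 1(b) gives $C(|g|+1)\ge\operatorname{osc}(s-t)$.

Together the two cases give
$$d(\phi_su,\phi_tu)\ge\frac{\operatorname{osc}(s-t)}{2C(2n-3)}-2\|u\|-1. \tag{6}$$

Identify $\mathbb Z^{2n-3}$ with the functions on $Y$ vanishing at one chosen letter. On this subgroup $\operatorname{osc}t\ge\max|t|$, and $t\mapsto\phi_tu$ is injective. Coordinate vectors give Whitehead automorphisms, so the map sends edges to edges. By (6) it is the required embedding.

For a tuple $\mathbf w$, move within its orbit so that one entry is $u$. Projection to that entry is equivariant and $1$-Lipschitz, so $t\mapsto\phi_t\mathbf w$ has the same properties. ∎

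## 3. The upper bound

We first move a regular map into a set of vertices that all have the same stabilizer $M$. We then apply a homological argument to the normalizer of $M$.

### 3.1. Making the stabilizer constant

A *McCool group* is the pointwise stabilizer in $G$ of a set of conjugacy classes. Let $\mathcal M$ be the set of these subgroups. We use three results of Guirardel and Levitt [GL, Corollary 1.6, Theorems 1.3 and 1.5]:

- every McCool group is the stabilizer of a finite tuple, so $\mathcal M$ is countable;
- every McCool group has a finite-index subgroup with a finite classifying space, so it is of type $FP_\infty$ (for finite tuples this goes back to [CV]);
- strictly monotone chains in $\mathcal M$ have bounded length.

**Lemma 4.** *The set $\mathcal M$ is closed in $\{0,1\}^G$.*

*Proof.* Every finite $E\subset G$ lies in a smallest McCool group $\overline E$, namely the pointwise stabilizer of all classes fixed by $E$. Suppose $M_i\to H$ with $M_i\in\mathcal M$. If $E\subset H$ is finite, then $\overline E\subset M_i$ for all large $i$, so $\overline E\subset H$. Exhaust $H$ by finite sets $E_1\subset E_2\subset\cdots$. The chain $\overline{E_j}$ has union $H$ and stabilizes. ∎

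Let $\Lambda$ be finitely generated, with a left-invariant word metric. Call a map $q$ from $\Lambda$ to a countable group *regular* if its fibres have bounded size and $q(x)^{-1}q(y)$ takes only finitely many values on adjacent pairs $x,y$.

**Proposition 5.** *Suppose that, for some fixed $K$, every ball of $\Lambda$ has a $K$-regular map to an orbit graph of $F_n$. Then $\Lambda$ has a regular map to $N_G(M)/M$ for some $M\in\mathcal M$.*

*Proof.* The orbit graphs are the Schreier graphs $G/H$ with $H\in\mathcal M$. By Lemma 4 the space
$$\mathcal P=\mathcal M\times\prod_{x\in\Lambda}\{g\in G:|g|\le K|x|\}$$
is compact. A point $(H,c)$ defines a map $f:\Lambda\to G/H$ by $f(x)=c(x)H$. For fixed $x,y,g$, the condition $gf(x)=f(y)$ says that $c(y)^{-1}gc(x)\in H$. This is an open and closed condition on $\mathcal P$.

Hence the set $\mathcal P_R$ on which $f$ is $K$-regular on the ball of radius $R$ about $1$ is closed. It is nonempty by hypothesis: take $H$ to be the stabilizer of the image of $1$, and put $c=1$ outside the ball. Thus $\mathcal P_\infty=\bigcap_R\mathcal P_R$ is compact and nonempty.

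Define the *code* of a map $f:\Lambda\to G/H$ to be
$$[f]=\{(x,y,g):gf(x)=f(y)\}\in\{0,1\}^{\Lambda\times\Lambda\times G}.$$
Let $Z$ be the set of codes of all $K$-regular maps from $\Lambda$ to orbit graphs. It is a continuous image of $\mathcal P_\infty$, so it is compact and nonempty. The formula $(\lambda f)(x)=f(\lambda^{-1}x)$ induces an action of $\Lambda$ on $Z$ by homeomorphisms. Choose a minimal nonempty closed invariant subset $Z_0$.

The map $Z_0\to\mathcal M$, $[f]\mapsto\operatorname{Stab}_G(f(1))$, is continuous and has countable image. By Baire's theorem it has a constant value $M$ on some nonempty open set $U\subset Z_0$. By minimality and compactness, $Z_0=\bigcup_{e\in E}eU$ for a finite set $E\subset\Lambda$.

Fix a $K$-regular $f$ with $[f]\in Z_0$. For each $x\in\Lambda$, choose $e_x\in E$ with $[x^{-1}f]\in e_xU$. Then $f'(x)=f(xe_x)$ has stabilizer exactly $M$. The map $f'$ is Lipschitz, and its fibres have size at most $K|E|$.

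The group $Q=N_G(M)/M$ acts simply transitively on the points of the orbit whose stabilizer is $M$. Fix one such point $o$, and write $f'(x)=q(x)^{-1}o$ with $q(x)\in Q$. If $x,y$ are adjacent, some $g$ of uniformly bounded length takes $f'(y)$ to $f'(x)$. This $g$ normalizes $M$, and $gM=q(x)^{-1}q(y)$. So $q$ is regular. ∎

### 3.2. A dimension inequality

The next proof combines the spaces of maps used by Shalom [Sh] and Sauer [Sa] for coarse embeddings with Fel'dman's spectral sequence argument for extensions [Fe]. It requires only a regular map, and it makes no assumption on $\operatorname{hd}Q$. For the case $M=1$, compare [KP, Question 6.3].

**Proposition 6.** *Let $1\to M\to N\to Q\to1$ be an exact sequence of countable groups, with $M$ of type $FP_\infty$ and $\operatorname{hd}N<\infty$. If a finitely generated group $\Lambda$ with $\operatorname{hd}\Lambda<\infty$ has a regular map to $Q$, then*
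$$\operatorname{hd}\Lambda+\operatorname{hd}M\le\operatorname{hd}N.$$

*Proof.* All modules are rational vector spaces, and tensor products are over $\mathbb Q$. Recall that the tensor product of a free module with any module is free under the diagonal action.

Taking the product of both $N$ and $Q$ with a finite cyclic group does not change $\operatorname{hd}N$. We may therefore assume that the regular map is injective.

*Step 1: a module that is free over both $\Lambda$ and $Q$.* For a suitable finite $D\subset Q$, the space
$$\mathcal X=\{f:\Lambda\to Q\text{ injective}:\ f(x)^{-1}f(y)\in D\text{ for adjacent }x,y\}$$
is nonempty. Give it the topology of pointwise convergence. It carries commuting actions $(\lambda f)(x)=f(\lambda^{-1}x)$ and $(qf)(x)=qf(x)$. The sets $O_q=\{f:f(1)=q\}=qO_1$ are compact and open, and they partition $\mathcal X$.

For an open set $U\subset\mathcal X$, let $V(U)$ be the space of locally constant functions $\mathcal X\to\mathbb Q$ with compact support in $U$. Put $V=V(\mathcal X)$. Then $V=\bigoplus_q qV(O_1)$ is free over $Q$.

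Summation over $Q$ identifies the coinvariants $V_Q$, as a $\Lambda$-module, with the $Q$-invariant locally constant functions on $\mathcal X$. The constant functions give an embedding of $\Lambda$-modules
$$\mathbb Q\hookrightarrow V_Q. \tag{7}$$

We show that $V$ is also free over $\Lambda$. For fixed $q$, the sets $\lambda O_q=\{f:f(\lambda)=q\}$ are pairwise disjoint, by injectivity. Enumerate $Q$ as $q_1,q_2,\dots$, and put $U_i=\bigcup_{j\le i}\Lambda O_{q_j}$ and $U_0=\varnothing$. Cutting compact supports into finitely many compact open pieces gives
$$V=\bigcup_iV(U_i),\qquad V(U_i)=V(U_{i-1})+V(\Lambda O_{q_i}).$$
Therefore
$$\frac{V(U_i)}{V(U_{i-1})}\cong\frac{V(\Lambda O_{q_i})}{V(\Lambda O_{q_i}\cap U_{i-1})}\cong\mathbb Q\Lambda\otimes\frac{V(O_{q_i})}{V(O_{q_i}\cap U_{i-1})}.$$
These quotients are free. So the filtration splits, and $V$ is free over $\Lambda$.

*Step 2: coefficients.* Put $k=\operatorname{hd}\Lambda$ and $m=\operatorname{hd}M\le\operatorname{hd}N$. Choose modules $E$ and $W_0$ with $H_k(\Lambda;E)\ne0$ and $H_m(M;W_0)\ne0$. Let $W=\operatorname{Coind}_M^NW_0$, and consider the $Q$-modules $B_j=H_j(M;W)$.

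As an $M$-module, $W$ is a direct product indexed by $Q$. One factor is $W_0$, and $N$ permutes the factors through the regular action of $Q$. Since $M$ is of type $FP_\infty$, its homology commutes with products. So $B_m$ is a product of copies of $H_m(M;W_0)$, permuted simply transitively by $Q$. The family of translates of a nonzero element of one factor is a nonzero invariant vector. This gives an embedding of $Q$-modules $\mathbb Q\hookrightarrow B_m$.

The functor $(V\otimes-)_Q$ is exact, because $V$ is free over $Q$. With (7) we obtain embeddings of $\Lambda$-modules
$$E\hookrightarrow E\otimes V_Q\hookrightarrow E\otimes(V\otimes B_m)_Q. \tag{8}$$

*Step 3: two computations.* Consider the $(\Lambda\times N)$-module $A=E\otimes V\otimes W$. Here $\Lambda$ acts on the first two factors and $N$ on the last two. It is free over $\Lambda$, so
$$H_i(\Lambda\times N;A)=H_i(N;A_\Lambda)=0\qquad\text{for }i>\operatorname{hd}N. \tag{9}$$

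On the other hand, $M$ acts trivially on $E\otimes V$. The Lyndon–Hochschild–Serre spectral sequence for $M\lhd\Lambda\times N$ therefore has
$$\mathsf E^2_{ij}=H_i(\Lambda\times Q;E\otimes V\otimes B_j)=H_i\bigl(\Lambda;E\otimes(V\otimes B_j)_Q\bigr),$$
where the second equality uses freeness over $Q$. These groups vanish if $i>k$ or $j>m$. Hence $H_{k+m}(\Lambda\times N;A)\cong\mathsf E^2_{km}$.

Since $H_{k+1}(\Lambda;-)=0$, the functor $H_k(\Lambda;-)$ preserves injections. By (8), $\mathsf E^2_{km}$ contains $H_k(\Lambda;E)\ne0$. Now (9) gives $k+m\le\operatorname{hd}N$. ∎

**Proof of Theorem A(2).** If no such $R$ exists, Proposition 5 gives a regular map $\Lambda\to N_G(M)/M$ for a McCool group $M$. The action of $G$ on the spine of Outer space [CV] gives
$$\operatorname{hd}N_G(M)\le\operatorname{hd}G\le2n-3.$$
Proposition 6 then gives $\operatorname{hd}\Lambda\le2n-3$, a contradiction. ∎

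## 4. Exact constants in rank two

Let $n=2$, so that $G=\operatorname{GL}_2(\mathbb Z)$ and $\iota=-I$. Let $w$ be non-exceptional, with stabilizer $H$, and put $J=H\cap\{\pm I\}$.

Let $\mathcal C$ be the Cayley graph with edges $\{g,sg\}$, $s\in S$. The group $H$ acts on the right, and $\Omega_w$ is the simple quotient graph $\mathcal C/H$. Identify a matrix with its ordered pair of rows $(p,q)$. Its neighbours are its signed permutations and its four *shifts* $(p\pm q,q)$ and $(p,q\pm p)$.

The orbits of the signed permutations are cliques, called *fibres*. Fibres of $\mathcal C$ correspond to Farey edges, that is, unordered bases $\{p,q\}$ with each vector taken up to sign. Outside its own fibre, a vertex has exactly one neighbour in each of the four fibres that share a Farey triangle with its own. The same holds in $\mathcal C/\{\pm I\}$.

Let $T$ be the incidence tree of Farey edges and Farey triangles. This is the Bass–Serre tree of [Kh, Section 4]. By [Kh, Section 5], $T/H$ is a tree once parallel edges are identified.

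### 4.1. Lower bounds

**Lemma 7.** *Every finite set of vertices of $\mathcal C/J$ embeds isometrically in $\Omega_w$.*

*Proof.* Fix $R$. Choose a primitive class whose abelianization is not an eigenvector of any nonscalar matrix of length at most $4R$. Lemma 2(ii) gives $u\in Gw$ such that every element of $\operatorname{Stab}(u)$ of length at most $4R$ lies in $J$.

Let $|g|,|g'|\le R$. A shortest $h$ with $hgu=g'u$ has $|h|\le2R$, so $g'^{-1}hg\in J$. Hence $gJ\mapsto gu$ is isometric on the ball of radius $R$. ∎

The following configuration lifts Khan's examples in the primitive orbit [Kh, Proposition 7.5]. Fix a basis $p,q$ of $\mathbb Z^2$.

| Fibre | Vertices |
|---|---|
| $A_0=\{p-q,q\}$ | $v_0=(p-q,q)$, $v_9=(p-q,-q)$ |
| $A_1=\{p,q\}$ | $v_1=(p,q)$, $v_8=(p,-q)$ |
| $B=\{p+q,q\}$ | $v_2=(p+q,q)$, $v_3=(q,p+q)$ |
| $A_2=\{p,p+q\}$ | $v_4=(-p,p+q)$, $v_7=(p,-p-q)$, $r=(p+q,-p)$ |
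| $A_3=\{p,2p+q\}$ | $v_5=(-p,2p+q)$, $v_6=(p,-2p-q)$, $s=(2p+q,-p)$ |

In $\mathcal C/J$, consider the triangle with sides
$$v_0v_1v_2rs,\qquad sv_6v_7v_8v_9,\qquad v_9v_0.$$
The geodesic of $T$ from $A_0$ to $A_3$ passes through $A_1$ and $A_2$. So each vertex of $A_0$ has a unique shortest path to $A_3$, of length three. From $v_0$ this path ends at $(p,2p+q)$, and from $v_9$ it ends at $v_6$. Neither endpoint is $\pm s$, so the triangle is geodesic.

The second and third sides avoid the fibre $B$. Even up to sign, they also avoid the four shifts of $v_2$, which are $(p,q)$, $(p+2q,q)$, $(p+q,-p)$ and $(p+q,p+2q)$. So $v_2$ has distance at least two from these sides. Lemma 7 and (1) give
$$\delta(\Omega_w)=2.$$

Suppose now that $\iota w\ne w$, so $J=1$. In $\mathcal C$, the vertices $v_0,\dots,v_9$ span the cycle $v_0v_1\cdots v_9v_0$ and the chords $v_1v_8$ and $v_4v_7$. There are no further edges: the neighbours of $v_8$ in $B$, of $v_2$ in $A_2$, and of $v_1$ in $A_2$ are respectively $(p+q,-q)$, $r$ and $(p,p+q)$.

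In this ten-vertex graph, the paths $v_0\cdots v_5$, $v_5\cdots v_9$ and $v_9v_0$ are geodesics. The midpoint of the edge $v_2v_3$ has distance $5/2$ from the union of the last two. By Lemma 7 the graph is an induced subgraph of $\Omega_w$. With (1), this gives $\delta_{\rm her}(\Omega_w)=5/2$.

### 4.2. The improved upper bound

It remains to prove $\delta_{\rm her}(\Omega_w)\le2$ when $\iota w=w$.

**Lemma 8.** *If $-I\in H$, then $\Omega_w$ has no induced cycle of length at least six.*

*Proof.* As in [Kh, Remark 6.3], such a cycle meets each fibre in at most two vertices, which are consecutive. It therefore projects to an embedded cycle in the tree of edges and triangles. So it is a hexagon with two vertices in each of three fibres. Let $e_1,e_2,e_3$ be its three pairwise disjoint edges between different fibres.

A lift of $e_i$ to $\mathcal C/\{\pm I\}$ joins two sides of a Farey triangle. The three fibres are pairwise at distance two in the tree $T/H$, so the three midpoints coincide. We may therefore choose all three lifts over one Farey triangle $\{p,q,p+q\}$, whose sides map to the three distinct fibres.

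Modulo $\pm I$ there are twelve vertices over this triangle. The shift edges between them form two hexagons, namely
$$(p,q),\ (p+q,q),\ (p+q,-p),\ (q,-p),\ (q,-p-q),\ (-p,-p-q)$$
and the one obtained by exchanging $p$ and $q$.

Two of the three lifts lie on the same hexagon. They are not adjacent, because the $e_i$ are disjoint. They are not opposite, because opposite edges join the same pair of fibres. So another edge of that hexagon connects them. Its image in $\Omega_w$ joins endpoints of two different $e_i$, and these endpoints lie in different fibres. It is therefore a chord of the original cycle, a contradiction. ∎

**Lemma 9.** *A connected graph with no induced cycle of length at least six has $\delta\le2$.*

*Proof.* Suppose a point $z$ on a side $\alpha$ of a geodesic triangle has distance greater than two from the union $P$ of the other sides. Then $\alpha$ contains consecutive vertices $u_0,u_1,u_2,u_3$ with $z\in[u_1,u_2]$. Both $u_1$ and $u_2$ have distance greater than one from $P$.

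Consider the subgraph induced on the vertices of $\alpha\cup P$ other than $u_1,u_2$. It contains a path from $u_0$ to $u_3$, obtained by going around the triangle. Let $\beta$ be a shortest such path. It has length at least three, since $\alpha$ is geodesic. No interior vertex of $\beta$ is adjacent to $u_1$ or $u_2$, whether it lies on $\alpha$ or on $P$. Thus $\beta$ and $u_0u_1u_2u_3$ form an induced cycle of length at least six, a contradiction. ∎

The conclusion of Lemma 8 passes to induced subgraphs. Hence $\iota w=w$ implies $2=\delta(\Omega_w)\le\delta_{\rm her}(\Omega_w)\le2$. This completes the proof of Theorem B. ∎
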